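\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
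\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Uniqueness of twisted algebraic K-theory]
{Twists of the K-theory of schemes and uniqueness of twisted algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the twists of algebraic $K$-theory over every quasi-compact and quasi-separated scheme. Over a regular scheme they are exactly the twists by Brauer classes. Over a singular scheme there can be higher twists, and these are governed by $K_{-1}$. We then prove that, up to integer multiples, there is only one natural way to twist algebraic $K$-theory by $\Gm$-gerbes, and we determine which Eilenberg-MacLane stacks of diagonalizable groups carry higher twists. For rings of continuous functions the classification recovers all twists of topological $K$-theory.
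\end{abstract}

\maketitle

\section{Introduction}

An Azumaya algebra on a scheme $X$, or more generally a class $\alpha\in\Hh^2_{\et}(X,\Gm)$, has a twisted $K$-theory spectrum $K(X,\alpha)$. These spectra occur in Quillen's computation of the $K$-theory of Severi-Brauer varieties \cite{quillen}, and they are a basic tool in the study of Brauer groups. They are the algebraic counterpart of the twisted topological $K$-theory of Donovan and Karoubi \cite{dk}.

In topology, two foundational questions about twisted $K$-theory have complete answers. The first asks what the possible twists are. They are classified by the space
\begin{equation}\label{eq:top}
BGL_1KU\simeq K(\ZZ/2,1)\times K(\ZZ,3)\times BBSU_\otimes,
\end{equation}
and those coming from the last factor are called higher twists. The second asks in how many ways one can twist by gerbes. Antieau, Gepner and G\'omez \cite{agg} proved that $[K(\ZZ,3),BGL_1KU]\cong\ZZ$, so that all constructions are multiples of a single one. In this paper we answer both questions for algebraic $K$-theory.

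A twist should be a sheaf of $K$-modules which is locally free of rank one, and we must say what ``locally'' means. The Nisnevich topology is too coarse, since over a field it allows only the trivial twist. The \'etale topology is too fine, since $K$ is not an \'etale sheaf. We therefore use the finest topology $\kappa$ which is coarser than the fppf topology and for which $K$ is a sheaf. A \emph{twist} on $X$ is a $\kappa$-sheaf of $K$-modules over $X$ which is locally equivalent to $K$. Twists form a stack
\[
\Tw=B_\kappa GL_1K,
\]
and this stack contains the twists defined by any coarser topology.

Let $SK_\otimes\subset GL_1K$ be the sheaf of virtual bundles of rank one with trivialized determinant. Let $K(G,n)$ be the fppf Eilenberg-MacLane stack of a commutative group scheme $G$. Finally, let $SK_{-1}(X)$ be the kernel of the determinant $K_{-1}(X)\to\Hh^1_{\et}(X,\ZZ)\times\Hh^2_{\et}(X,\Gm)$.

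\begin{theorem}\label{thm:A}
There is an equivalence of stacks
\[
\Tw\simeq B_{\Nis}\ZZ/2\times K(\Gm,2)\times B_{\Nis}SK_\otimes .
\]
For every quasi-compact and quasi-separated scheme $X$ and every prime $p$, there is a natural pointed bijection
\[
\Hh^1_{\Nis}(X,SK_\otimes)_{(p)}\cong SK_{-1}(X)_{(p)}.
\]
If $X$ is regular and noetherian, then $\alpha\mapsto K(-,\alpha)$ is an isomorphism
\[
\Hh^2_{\et}(X,\Gm)\cong\pi_0\Tw(X).
\]
\end{theorem}

Thus the cohomological Brauer group of a regular scheme is the group of line bundles over its $K$-theory sheaf. We call the elements of $\Hh^1_{\Nis}(X,SK_\otimes)$ \emph{higher twists}. They are abundant in topology, but in algebraic geometry they are caused only by singularities: they exist if and only if $SK_{-1}(X)\neq0$.

A natural definition of $K$-theory twisted by gerbes is a pointed map $K(\Gm,2)\to\Tw$. Write $[-,-]$ for pointed homotopy classes of maps of stacks.

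\begin{theorem}\label{thm:B}
Over $\Spec\ZZ$ there are isomorphisms
\[
[K(\Gm,2),\Tw]\cong\ZZ,\qquad [K(\mu_r,2),\Tw]\cong\ZZ/r,
\]
under which $m$ corresponds to $\alpha\mapsto K(-,m\alpha)$. For $n\geq3$, the group $[K(\mu_r,n),\Tw]$ is zero, and $[K(\Gm,n),\Tw]$ is non-zero if and only if $n\equiv2\bmod4$.
\end{theorem}

This yields an axiomatic characterization of $K(X,\alpha)$ (Corollary~\ref{cor:axioms}). The result depends on the arithmetic of the base. The exceptional degrees $6,10,14,\dots$ come from the Borel classes in $K_*(\ZZ)$. Over the ring of integers of a number field, uniqueness for $\Gm$-gerbes holds if and only if the unit group is finite.

We now describe the method. We have no list of the covers in $\kappa$, so we bound this topology from both sides. On one side, it contains enough Severi-Brauer covers to kill all the higher cohomology of $\Gm$. This produces the middle factor in Theorem~\ref{thm:A}, and it allows us to replace $K(G,n)$ by a simplicial torus. On the other side, we show that no $\kappa$-cover can trivialize a new torsor under $SK_\otimes$. For the additive group structure this follows from the local vanishing of $K_{-1}$. We transport it to the multiplicative structure, one prime at a time, by delooping a logarithm. Theorem~\ref{thm:B} then reduces to an algebraic form of the Anderson-Hodgkin theorem \cite{ah} and a rational computation.

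The closest earlier results are the following. Spitzweck and {\O}stv{\ae}r \cite{so} twist motivic $K$-theory by classes in $\Hh^{3,1}$, a group which vanishes on smooth varieties, and Elmanto, Nardin and Yakerson \cite{eny} study the motivic spectra attached to Azumaya algebras. Ramzi \cite{ramzi}, extending work of Tabuada and Van den Bergh, embeds the derived Brauer group in the Picard group of localizing motives. Bondarko and Tabuada \cite{bt} compute the Picard group of the category of motives generated by central simple algebras. Carmeli and Luecke \cite{cl} split off the $1$-truncation of the Zariski sheaf $gl_1K$, and compare the rest of $gl_1K(\ZZ)$ with $K(\ZZ)$ after completion. The strategy of passing from tensor products to direct sums at each prime is that of \cite{agg}, where it rests on the theorem of Adams and Priddy \cite{ap}. The formula for the logarithm is due to tom Dieck \cite{td}; see also Rezk \cite{rezk}. The passage from topological to algebraic operations follows Riou \cite{riou}. Our results concern locally trivial modules, and we do not compute the full Picard group of any category of motives.

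Section~\ref{sec:descent} contains the results on descent and the logarithm. In Section~\ref{sec:coh} we compute the higher twists on Eilenberg-MacLane stacks. The two theorems are proved in Section~\ref{sec:main}. In the appendix we show that, for the ring of continuous functions on a finite complex, the algebraic twists are exactly the topological twists \eqref{eq:top}.

\medskip
\noindent\textbf{Notation:} Presheaves take values in spaces or spectra and are defined on affine schemes in a fixed universe. Sheaves are extended to all schemes by descent, and all schemes are quasi-compact and quasi-separated. We write $K$ for non-connective algebraic $K$-theory, a Nisnevich sheaf of $E_\infty$-rings \cite{tt}. For a presheaf of groups $H$, we write $BH$ for the objectwise classifying space, $B_\tau H$ for its $\tau$-sheafification, and $\Hh^1_\tau(X,H)=\pi_0(B_\tau H)(X)$. If $H$ is a $\tau$-sheaf and $\tau'$ is coarser than $\tau$, then $B_{\tau'}H\to B_\tau H$ is an inclusion of components. We identify $E_\infty$-groups with connective spectra, and form $H_{(p)}$ and $H_\QQ$ objectwise. Since Nisnevich descent is a finite limit condition, these localizations commute with Nisnevich sheafification and with evaluation of sheaves on schemes.

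\section{Descent computations}\label{sec:descent}

In this section we identify $B_\kappa\Pic$ and $B_\kappa SK_\otimes$, where $\Pic$ is the stack of line bundles.

\begin{definition}
A sieve $\cU$ on an affine scheme $U$ is a \emph{$\kappa$-cover} if it is an fppf covering sieve and $K(V)\to K(\cU\times_UV)$ is an equivalence for every affine $V\to U$.
\end{definition}

The sieves of universal descent for any presheaf form a Grothendieck topology. Hence $\kappa$ is a topology, and it lies between the Nisnevich and fppf topologies. For a $\Gm$-gerbe $\alpha$ on $U$, let $K(U,\alpha)$ be the $K$-theory of $\alpha$-twisted perfect complexes. It is the $K$-theory of a derived Azumaya algebra \cite{toen}, so it also satisfies Nisnevich descent. The next lemma is the standard transfer argument.

\begin{lemma}\label{lem:transfer}
Let $f:Y\to U$ be smooth and projective with $Rf_*\cO_Y\simeq\cO_U$. Then $K(-,\alpha)$ satisfies descent along $f$ for every gerbe $\alpha$ on $U$. In particular, $f$ generates a $\kappa$-cover. Moreover, $K_\QQ$ is an fppf sheaf.
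\end{lemma}

\begin{proof}
Put $F=K(-,\alpha)$. By flat base change and the projection formula, $Rf_*$ is a retraction of $f^*:F\to F(-\times_UY)$. The target satisfies descent along $f$, because $f$ acquires a section after base change to $Y$. Hence so does $F$. The hypothesis is stable under base change, so $f$ generates a $\kappa$-cover.

If instead $f$ is a finite locally free surjection, then $f_*f^*$ is multiplication by $[f_*\cO_Y]$, which is a unit in $K_0(U)_\QQ$. The same argument gives descent for $K_\QQ$. These maps and the Zariski covers generate the fppf topology \cite[Tag 05WN]{stacks}.
\end{proof}

The following proof adapts the familiar construction of fields of dimension one as towers of function fields of Severi-Brauer varieties.

\begin{lemma}\label{lem:kill}
For $n\geq1$, every class $a\in\Hh^n_{\et}(\Spec R,\Gm)$ vanishes on a $\kappa$-cover. In particular, $B_\kappa\Pic\simeq K(\Gm,2)$.
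\end{lemma}

\begin{proof}
Call a finite family of smooth algebras a basic cover if it is a Nisnevich cover, or an affine open cover of a scheme $Y$ as in Lemma~\ref{lem:transfer}. Call an $R$-algebra $S$ bad if $a$ does not vanish on any finite composite of basic covers of $S$. Every basic cover of a bad algebra has a bad member. A filtered colimit of bad algebras is bad, since basic covers and the vanishing of \'etale cohomology classes descend to a finite stage.

Suppose that $S_0=R$ is bad. Well-order its basic covers, and pass successively to a bad member of the base change of each, taking colimits at limit stages. Call the result $S_1$, repeat, and let $S=\colim S_i$. Then $S$ is bad, and every basic cover of $S$ has a member with a section. Applied to Nisnevich covers, this shows that $S$ is a henselian local ring. Let $k$ be its residue field.

Let $k'/k$ be finite and separable, and let $S'/S$ be the corresponding finite \'etale algebra. A Severi-Brauer variety over $k'$ lifts to a Severi-Brauer scheme $P$ over $S'$. The Weil restriction of $P$ to $S$ is projective and is \'etale locally a product of projective spaces, so it gives a basic cover. It therefore has a section, which means that $P(S')\neq\emptyset$. Thus $\Br(k')=0$ for all $k'$, and so $\Hh^n(k,\Gm)=0$ for all $n\geq1$ \cite[X, \S7]{serre}. But $\Hh^n_{\et}(S,\Gm)\cong\Hh^n(k,\Gm)$ by \cite[Th\'eor\`eme 11.7]{groth}. This contradicts the badness of $S$.

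For the last statement, $K(\Gm,2)$ is a $\kappa$-sheaf with loop space $\Pic$, and we have just seen that it is $\kappa$-locally connected.
\end{proof}

Let $\Pic^\ZZ$ be the stack of graded line bundles. Rank and determinant give a map of $E_\infty$-groups $\det:\Omega^\infty K\to\Pic^\ZZ$ \cite[\S12]{bs}, which is bijective on $\pi_0$ and $\pi_1$ for local rings. Let $SK_\oplus$ be its fiber. It is Zariski locally simply connected. As a map of presheaves of spaces, $\det$ has the section $(n,L)\mapsto[L]+n-1$. Hence $\Omega^\infty K\simeq SK_\oplus\times\Pic^\ZZ$, and there is a retraction $\rho:\Omega^\infty K\to SK_\oplus$.

Elements of rank zero in $K_0$ are nilpotent, so $GL_1K$ consists of the components of rank $\pm1$. The $E_\infty$-group $SK_\otimes$ is the fiber of the map from $GL_1K$ to its $1$-truncation as a Zariski sheaf. Translation by $1$ identifies $SK_\oplus$ and $SK_\otimes$ as presheaves of pointed spaces, and we write $SK$ for either.

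Fix a prime $p$. In the next two lemmas we work on the category $\Sm$ of smooth affine $\ZZ$-schemes, where $K$ is represented by the motivic $E_\infty$-ring $KGL$ \cite{gs}. By \cite[\S4.3]{mv}, the rank zero part of $\Omega^\infty K$ is motivically equivalent to the colimit of the Grassmannians $\Gr_d=\Gr(d,2d)$. The $\lambda$-operations are natural for maps in the motivic homotopy category \cite{riou}.

Put $\cR=K(\ZZ)_{(p)}$, a connective $E_\infty$-ring with $\pi_0\cR=\ZZ_{(p)}$. The $KGL_{(p)}$-modules generated by the unit under shifts and colimits form a symmetric monoidal $\infty$-category equivalent to that of $\cR$-modules. For a presheaf of spaces $\cY$ on $\Sm$, write $\cM(\cY)=KGL_{(p)}\wedge\Sigma^\infty_+\cY$.

\begin{lemma}\label{lem:poly}
The augmented $E_\infty$-algebra $\cA=\cM(SK_\otimes)$ is a free $\cR$-module on generators of degree zero, and $P=\pi_0\cA$ is a polynomial ring over $\ZZ_{(p)}$.
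\end{lemma}

\begin{proof}
If $Y$ is a product of Grassmannians, then its cell decomposition and Bott periodicity show that $\cM(Y)$ is finite free, with $\pi_0$ dual to $K_0(Y)_{(p)}\cong KU^0(Y(\CC))_{(p)}$. The maps $\cM(\Gr_d)\to\cM(\Gr_{d+1})$ are split injective, so their colimit is free with $\pi_0=KU_0(BU)_{(p)}$. By means of $\rho$, the module $\cA$ is a retract of this colimit, and it is therefore free.

On $K_0$ of products of Grassmannians, the retraction and the multiplication are given by $x\mapsto x-(\det x-1)$ and $(x,y)\mapsto x+y+xy$, just as in topology. Hence $P\cong KU_0(BSU_\otimes)_{(p)}$ as rings. By \cite[Corollary 1.4]{ap}, the infinite loop spaces $BSU_\otimes$ and $BSU_\oplus$ are $p$-locally equivalent, so $P\cong KU_0(BSU_\oplus)_{(p)}$. The associated graded ring of the skeletal filtration on the latter is $\Hh_*(BSU_\oplus,\ZZ_{(p)})$. This is polynomial \cite{kochman}, and so $P$ is polynomial.
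\end{proof}

In particular, the set of homotopy classes of maps $SK^s\to\Omega^\infty K_{(p)}$ is $\Hom(P^{\otimes s},\ZZ_{(p)})$. Such a class is the same thing as a natural $s$-ary operation on $SK_0(Y)=\pi_0SK(Y)$, with values in $K_0(Y)_{(p)}$, for $Y$ a product of Grassmannians.

For such $Y$, let $F^i\subset K_0(Y)$ consist of the classes which vanish on the $(2i-1)$-skeleton of $Y(\CC)$. This is a finite multiplicative filtration with torsion-free quotients. We have $F^2=SK_0(Y)$, and $\psi^p$ acts on $F^i/F^{i+1}$ by $p^i$. For $x\in F^2$, the congruence $\psi^p(u)\equiv u^p\bmod p$ allows us to write
\[
\frac{(1+x)^p}{\psi^p(1+x)}=1+py,\qquad
\ell(x)=\frac1p\log(1+py)=\sum_{k\geq1}\frac{(-p)^{k-1}}{k}y^k\in F^2_{(p)}.
\]
Then $\ell(x+x'+xx')=\ell(x)+\ell(x')$, and
\begin{equation}\label{eq:lead}
\ell(x)\equiv(1-p^{i-1})x \bmod F^{i+1}_{(p)}\qquad\text{for }x\in F^i.
\end{equation}
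We obtain a map $\ell:SK\to\Omega^\infty K_{(p)}$. By additivity, the corresponding functional on $P$ vanishes on $1$ and on $\bar P^2$, where $\bar P$ is the augmentation ideal. Since $SK$ is locally simply connected and $\Pic^\ZZ_{(p)}$ is a $1$-truncated sheaf, $\ell$ lifts uniquely to a pointed map to $(SK_\oplus)_{(p)}$.

\begin{lemma}\label{lem:log}
For $U\in\Sm$ and $j\geq0$, the map $\ell$ induces an isomorphism $\pi_jSK_\otimes(U)_{(p)}\cong\pi_jSK_\oplus(U)_{(p)}$.
\end{lemma}

\begin{proof}
Let $\cY$ be $U$ or $U\times S^j$, and let $I\subset K_0(\cY)$ be the set of homotopy classes of maps $\cY\to SK$. It suffices to show that $\ell:(1+I)_{(p)}\to I_{(p)}$ is bijective.

The motivic space $\cY$ is compact, so each element of $I$ is pulled back from some $\Gr_d$. Applying $\rho$, we see that $I$ is the filtered union of the subgroups $g^*F^2$, where $g$ runs over motivic maps from $\cY$ to products of Grassmannians. The groups $1+g^*F^2$ and $g^*F^2$ have finite filtrations with the same quotients $g^*F^i/g^*F^{i+1}$, for $i\geq2$. By \eqref{eq:lead}, $\ell$ acts on these quotients by $1-p^{i-1}$, which is a unit in $\ZZ_{(p)}$.
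\end{proof}

\begin{proposition}\label{prop:deloop}
There is an equivalence $(BSK_\otimes)_{(p)}\simeq(BSK_\oplus)_{(p)}$ of presheaves of pointed spaces on all affine schemes.
\end{proposition}

\begin{proof}
We first work on $\Sm$. Put $\cC=\cM(BSK_\otimes)\simeq\cR\otimes_\cA\cR$. The map $\Sigma SK\to BSK_\otimes$ induces a suspension homomorphism $e:\bar P\to\pi_1\cC$. Choose polynomial generators $x_i\in\bar P$. The products
\[
e(x_{i_1})\cdots e(x_{i_k}),\qquad i_1<\dots<i_k,\quad k\geq0,
\]
define a map from a sum of shifts of $\cR$ to $\cC$. After base change along $\cR\to\ZZ_{(p)}$, the homotopy ring of $\cC$ becomes $\Tor^P_*(\ZZ_{(p)},\ZZ_{(p)})$, and $e$ becomes the projection $\bar P\to\bar P/\bar P^2=\Tor_1^P$. This $\Tor$ algebra is exterior on the $e(x_i)$, so our map becomes an equivalence. Its source and target are connective, so it was already an equivalence.

Let $\lambda:\cC\to\Sigma\cR$ be the module map which sends $e(x_i)$ to $\ell(x_i)\in\ZZ_{(p)}$ and all other basis elements to zero. The functional $\lambda\circ e:\bar P\to\ZZ_{(p)}$ can be computed after the same base change, so it vanishes on $\bar P^2$. Hence $\lambda\circ e=\ell$. In other words, $\lambda$ is a pointed map
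\[
BSK_\otimes\to\Omega^\infty\Sigma K_{(p)}=B\Omega^\infty K_{(p)}
\]
with $\Omega\lambda\simeq\ell$. Its composite to $B\Pic^\ZZ_{(p)}$ is null: the source is Zariski locally $2$-connected, and the target is a union of components of a $2$-truncated sheaf. So $\lambda$ lifts to $(BSK_\oplus)_{(p)}$. By Lemma~\ref{lem:log}, the lift is objectwise a $p$-localization of simple spaces. This proves the claim on $\Sm$.

By a theorem of Bhatt and Lurie \cite[Appendix A]{ehksy}, the functor $\Omega^\infty K$ on commutative rings is left Kan extended from smooth $\ZZ$-algebras. The same is true of its retract $SK$. The colimits which compute this extension are sifted, so they commute with finite products, with $B$, and with localization of $E_\infty$-groups. Hence both presheaves in the statement are left Kan extended from smooth algebras, and the equivalence extends.
\end{proof}

The next proposition is the main step in the classification.

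\begin{proposition}\label{prop:sheaf}
The Nisnevich sheaf $B_{\Nis}SK_\otimes$ is a $\kappa$-sheaf. For every scheme $X$ and prime $p$, there is a natural pointed bijection $\Hh^1_{\Nis}(X,SK_\otimes)_{(p)}\cong SK_{-1}(X)_{(p)}$.
\end{proposition}

\begin{proof}
We begin with the additive structure. By Drinfeld's theorem \cite[Theorem 3.7]{drinfeld}, every element of $K_{-1}$ of a commutative ring vanishes Nisnevich locally. Hence $B_{\Nis}\Omega^\infty K\simeq\Omega^\infty\Sigma K$, and this is a $\kappa$-sheaf. Since $\det$ is surjective on $\pi_0$, there is a fiber sequence $BSK_\oplus\to B\Omega^\infty K\to B\Pic^\ZZ$. Sheafify it, and use that $B_{\Nis}\Pic^\ZZ\to B_{\mathrm{fppf}}\Pic^\ZZ$ is an inclusion of components. We get a fiber sequence
\[
B_{\Nis}SK_\oplus\to\Omega^\infty\Sigma K\to B_{\mathrm{fppf}}\Pic^\ZZ .
\]
It shows that $B_{\Nis}SK_\oplus$ is a $\kappa$-sheaf. Because $K_0(X)\to\pi_0\Pic^\ZZ(X)$ is onto, it also shows that $\Hh^1_{\Nis}(X,SK_\oplus)=SK_{-1}(X)$. The bijection now follows from Proposition~\ref{prop:deloop}.

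The same argument shows that $B_{\Nis}(SK_\oplus)_\QQ$ is a $\kappa$-sheaf. Indeed, $K_\QQ$ is an fppf sheaf by Lemma~\ref{lem:transfer}, and so is $\Pic^\ZZ_\QQ$, being a filtered colimit of $1$-truncated fppf sheaves.

For an $E_\infty$-group $H$, let $\Phi(H)$ be the fiber of $BH\to BH_\QQ$. It corresponds to the spectrum $H\otimes\QQ/\ZZ$, which is the sum of its $p$-primary parts. So $\Phi(H)$ is the weak product of the pointed spaces $\Phi(H_{(p)})$, and each of these depends only on the pointed space $BH_{(p)}$. Proposition~\ref{prop:deloop} therefore gives equivalences of presheaves
\[
\Phi(SK_\otimes)\simeq\Phi(SK_\oplus),\qquad B(SK_\otimes)_\QQ\simeq B(SK_\oplus)_\QQ .
\]
Put $E=B_{\Nis}SK_\otimes$ and $E_\QQ=B_{\Nis}(SK_\otimes)_\QQ$. By the additive case, both $E_\QQ$ and the fiber of $E\to E_\QQ$ are $\kappa$-sheaves.

Let $E\to E'$ be the $\kappa$-sheafification, which is a map over $E_\QQ$. Since sheafification is left exact, it is an equivalence on fibers over the base point. The base point $*\to E_\QQ$ is an effective epimorphism of Nisnevich sheaves, so $E\to E'$ is an equivalence.
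\end{proof}

\section{Cohomology computations}\label{sec:coh}

In this section we work over a regular noetherian domain $A$ whose $K$-groups are finitely generated. Finite fields and rings of integers in number fields are examples \cite{quillenfg}. Let $G$ be a diagonalizable group with finitely generated character group $M$, and let $n\geq2$.

Choose a resolution $0\to M^1\to M^0\to M\to0$ by lattices. It is dual to an exact sequence $1\to G\to T^0\to T^1\to1$, where $T^0$ and $T^1$ are split tori. Let $\cX_n$ be the presheaf of spaces associated to the chain complex $T^0\to T^1$, placed in degrees $n$ and $n-1$. The stack $K(G,n)$ is obtained in the same way with $R\Gamma_{\et}(-,T^i)$ in place of $T^i$. By Lemma~\ref{lem:kill}, the map $\cX_n\to K(G,n)$ is an isomorphism on $\kappa$-homotopy sheaves. Both sides are truncated, so
\begin{equation}\label{eq:model}
F(K(G,n))\simeq F(\cX_n)\quad\text{for every $\kappa$-sheaf }F.
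\end{equation}
We start with the algebraic form of the Anderson-Hodgkin theorem.

\begin{lemma}\label{lem:ah}
For every smooth affine $A$-scheme $V$ and every prime $p$, the map $(K/p)(V)\to(K/p)(V\times\cX_n)$ is an equivalence.
\end{lemma}

\begin{proof}
Put $\pi=\pi_j(K/p)(V)$, a module over $\ZZ/p^2$. For a lattice $N$, let $D(N)$ be the ring of locally constant functions $N\otimes\ZZ_p\to\ZZ/p^2$. It is free over $\ZZ/p^2$ on the products of binomial coefficient functions. Let $T$ be the torus with character lattice $N$, and choose a basis $\chi_1,\dots,\chi_d$ of $N$. Since $B\Gm$ is motivically equivalent to $\PP^\infty$ \cite[\S4.3]{mv}, the projective bundle formula gives
\[
\pi_j(K/p)(V\times BT)\cong\pi[[\chi_1-1,\dots,\chi_d-1]]\cong\Hom(D(N),\pi).
\]
Here a character corresponds to evaluation at that character, so the identification is natural in $T$.

The presheaf $\cX_2$ is the realization of the bar construction $BT^1\times(BT^0)^\bullet$. The $E_1$-term of the resulting spectral sequence is obtained by applying $\Hom(-,\pi)$ to the bar complex which computes
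\[
\Tor^{D(M^0)}_*(D(M^1),\ZZ/p^2).
\]
The module $\ZZ/p^2$ is the localization of $D(M^0)$ at the point $0$, so it is flat. Moreover, $\Tor_0$ is the ring of functions on the kernel of $M^1\otimes\ZZ_p\to M^0\otimes\ZZ_p$, and this kernel is zero. So the bar complex is a free resolution of $\ZZ/p^2$ over itself. The $E_2$-term is thus $\pi$, concentrated in cohomological degree zero. This proves the case $n=2$.

If the lemma holds for $n$, then it holds with $V$ replaced by any colimit of smooth affine schemes, such as $V\times\cX_n^s$. By induction on $s$ we get $(K/p)(V)\simeq(K/p)(V\times\cX_n^s)$ for all $s$. As $\cX_{n+1}$ is the realization of $\cX_n^\bullet$, the case $n+1$ follows.
\end{proof}

Let $W=\widehat\ZZ/\ZZ$, a non-zero $\QQ$-vector space. Let $L^a$ denote $\Lambda^a(M_\QQ)$ if $n$ is even, and $\mathrm{Sym}^a(M_\QQ)$ if $n$ is odd.

\begin{proposition}\label{prop:higher}
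For $m\geq0$ there is a pointed bijection
\[
\pi_m\Map_*\bigl(K(G,n),B_{\Nis}SK_\otimes\bigr)\cong\prod_{a\geq1}K_{m+a(n-1)}(A)\otimes L^a\otimes W .
\]
\end{proposition}

\begin{proof}
By the Dold-Kan correspondence, $\cX_n$ is the realization of a simplicial split torus $T_\bullet$. Its cosimplicial character lattice $N^\bullet$ has cohomology $M$, concentrated in degree $n$. For a functor $F$ from split tori to pointed spaces or spectra, let $\langle F\rangle$ be the fiber of $\Tot F(T_\bullet)\to F(\Spec A)$. A torus $T$ is regular, so $B_{\Nis}SK_\otimes(T)=BSK_\otimes(T)$ by Proposition~\ref{prop:sheaf}. By that proposition and \eqref{eq:model}, the space to be computed is $\langle BSK_\otimes\rangle$.

Let $T$ have character lattice $N$. By the fundamental theorem of $K$-theory, the $E_\infty$-map $BN\to\Pic(T)\to GL_1K(T)$ induces a natural equivalence
\begin{equation}\label{eq:torus}
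K(A)\otimes\Sigma^\infty_+BN\simeq K(T).
\end{equation}
In particular $SK(T)$ has finitely generated homotopy groups. Profinite completion therefore gives a natural fiber sequence
\[
SK_\otimes(T)\otimes W\to BSK_\otimes(T)\to\prod_pBSK_\otimes(T)^\wedge_p .
\]
The first term is a weak product of copies of $SK_\otimes(T)_\QQ$. By Proposition~\ref{prop:deloop}, we may replace $SK_\otimes$ by $SK_\oplus$ in each of the two outer terms, regarded as functors to pointed spaces.

There is a cofiber sequence of spectra $SK_\oplus(T)\to K(T)\to\Pic^\ZZ(T)$, and $\Pic^\ZZ(T)\simeq\Pic^\ZZ(A)\oplus\Sigma N$. Lemma~\ref{lem:ah} gives $\langle K^\wedge_p\rangle=0$. Hence
\[
\langle(\Sigma SK_\oplus)^\wedge_p\rangle\simeq\Sigma^{1-n}(M\otimes\ZZ_p),
\]
and the zeroth space of this spectrum is contractible. It follows that $\langle BSK_\otimes\rangle\simeq\Omega^\infty\langle SK_\oplus\otimes W\rangle$. The spectrum $\langle\Pic^\ZZ\otimes W\rangle\simeq\Sigma^{1-n}(M\otimes W)$ also lies in negative degrees, so
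\[
\langle BSK_\otimes\rangle\simeq\Omega^\infty\langle K\otimes W\rangle .
\]

Multiplication by $2$ on $N$ acts on $\Hh_a(BN,\QQ)=\Lambda^aN_\QQ$ by $2^a$. These eigenvalues are distinct, so $\QQ\otimes\Sigma^\infty_+BN$ splits naturally as the sum of the $\Sigma^a\Lambda^aN_\QQ$. By \eqref{eq:torus}, the reduced part of $K(T)\otimes W$ is naturally
\[
\prod_{i\geq0,\ a\geq1}\Sigma^{i+a}\,K_i(A)\otimes\Lambda^aN\otimes W,
\]
with finitely many factors in each degree. By the Eilenberg-Zilber theorem, the cohomology of $\Lambda^aN^\bullet_\QQ$ is $L^a$, concentrated in degree $an$. The factor indexed by $(i,a)$ therefore contributes $K_i(A)\otimes L^a\otimes W$ in degree $i+a-an$. This is the stated formula.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $A=\ZZ$ and let $d$ be the rank of $M$. Then $K(G,n)$ carries a non-trivial higher twist if and only if one of the following holds:
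\begin{enumerate}
\item $n=2$ and $d\geq5$;
\item $n\equiv0\bmod4$ and $d\geq3$;
\item $n\equiv2\bmod4$, $n\geq6$ and $d\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Borel's theorem \cite{borel}, for $i>0$ the group $K_i(\ZZ)_\QQ$ is non-zero exactly when $i=5,9,13,\dots$. So we need an $a$ with $L^a\neq0$ and with $a(n-1)$ in this list. This forces $n$ to be even, and then $L^a\neq0$ means that $a\leq d$. The least admissible $a$ is $5$, $3$ and $1$ in the three cases.
\end{proof}

\section{Classification and uniqueness of twisted algebraic $K$-theory}\label{sec:main}

The automorphisms of $K$ as a sheaf of $K$-modules form the sheaf $GL_1K$. Hence $\Tw(X)=(B_\kappa GL_1K)(X)$ is the $\infty$-groupoid of twists on $X$, and its group structure is the tensor product of modules.

There are three sources of twists. The first is the map $B\ZZ/2=BO(1)\to BGL_1\mathbb{S}\to BGL_1K$, where $\mathbb{S}$ is the sphere spectrum. The second is the $E_\infty$-map $\Pic\to GL_1K$ which sends a line bundle to its class. By Lemma~\ref{lem:kill}, it induces a map
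\[
i:K(\Gm,2)\to\Tw .
\]
The third is the map $SK_\otimes\to GL_1K$.

The twist $i(\alpha)$ is $K(-,\alpha)$. Indeed, a trivialization of $\alpha$ identifies $K(-,\alpha)$ with $K$, and changing the trivialization by a line bundle changes this identification by the class of that bundle. So the two modules agree on the sieve where $\alpha$ is trivial. Nisnevich locally, $\alpha$ is the class of a Severi-Brauer scheme, and this scheme splits it. By Lemma~\ref{lem:transfer}, both modules satisfy descent for this sieve, so they agree.

\begin{proposition}\label{prop:split}
The three maps induce an equivalence
\[
B_\kappa\ZZ/2\times K(\Gm,2)\times B_{\Nis}SK_\otimes\simeq\Tw .
\]
\end{proposition}

\begin{proof}
The map from $\ZZ/2\times\Pic$ to the $1$-truncation of $GL_1K$ is an isomorphism on Zariski homotopy sheaves. So $\ZZ/2\times\Pic\times SK_\otimes\to GL_1K$ is an equivalence of sheaves. It follows that
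\[
B_\kappa\ZZ/2\times B_\kappa\Pic\times B_\kappa SK_\otimes\to\Tw
\]
is a map of connected sheaves which is an equivalence on loop spaces, and hence an equivalence. Now apply Lemma~\ref{lem:kill} and Proposition~\ref{prop:sheaf}.
\end{proof}

\begin{lemma}\label{lem:sign}
The map $B_{\Nis}\ZZ/2\to B_\kappa\ZZ/2$ is an equivalence.
\end{lemma}

\begin{proof}
We must show that an \'etale double cover which is a $\kappa$-cover splits over every residue field. If not, some separable quadratic field extension $k'/k$ is a $\kappa$-cover. Put $E=K(k')$, so that $K(k)\simeq E^{hC_2}$. The extension defines a twist $J$ on $\Spec k$. If $\sigma$ is the sign representation, then
\[
J^{\otimes n}(k)\simeq\Sigma^{-n}(E\wedge S^{n\sigma})^{hC_2}.
\]
A field has no Nisnevich cohomology. So by Proposition~\ref{prop:split}, $\pi_0\Tw(k)$ is an extension of a $2$-torsion group by $\Br(k)$. Hence $J^{\otimes n}$ is trivial for some $n>0$.

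Consider the cofiber sequence
\[
(E\wedge S(n\sigma)_+)^{hC_2}\to E^{hC_2}\to(E\wedge S^{n\sigma})^{hC_2}.
\]
The unit sphere $S(n\sigma)$ has one free cell in each dimension less than $n$. So the first term is connective, and the image of its $\pi_0$ in $K_0(k)=\ZZ$ is the image $2\ZZ$ of the transfer. Therefore $\pi_{-n}J^{\otimes n}(k)=\ZZ/2$. This contradicts $K_{-n}(k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The equivalence follows from Proposition~\ref{prop:split} and Lemma~\ref{lem:sign}, and the bijection is part of Proposition~\ref{prop:sheaf}. Let $X$ be regular and noetherian. Then $K_{-1}(X)=0$, so the abelian group $\Hh^1_{\Nis}(X,SK_\otimes)$ vanishes at every prime and is zero. A generically split \'etale double cover of a normal scheme is split, so $\Hh^1_{\Nis}(X,\ZZ/2)=0$. Hence the homomorphism $i:\Hh^2_{\et}(X,\Gm)\to\pi_0\Tw(X)$ is bijective.
\end{proof}

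Higher twists do occur on singular varieties. Let $C$ be a nodal plane cubic over $\CC$, and let $X=\PP^2\times C$. The generator $\xi$ of $K_{-1}(C)\cong\ZZ$ comes from a Nisnevich $\ZZ$-torsor. Its product with the class of a point in $SK_0(\PP^2)$ therefore lies in $SK_{-1}(X)$, and it is non-zero by the projective bundle formula.

We turn to uniqueness. Let $A$, $G$ and $M$ be as in Section~\ref{sec:coh}.

\begin{theorem}\label{thm:unique}
Over $A$, for $n\geq2$, there is an isomorphism of groups
\[
[K(G,n),\Tw]\cong\Pi_n\oplus\begin{cases}M&\text{if }n=2,\\0&\text{if }n\geq3,\end{cases}
\]
where $\Pi_n$ is in bijection with $\prod_{a\geq1}K_{a(n-1)}(A)\otimes L^a\otimes W$. A character $\chi\in M$ corresponds to $\alpha\mapsto K(-,\chi_*\alpha)$.
\end{theorem}

\begin{proof}
We map into the three factors in Theorem~\ref{thm:A}. As an fppf sheaf, $K(G,n)$ is $(n-1)$-connected. So the space of pointed maps to $B_{\mathrm{fppf}}\ZZ/2$ is contractible, and the same holds for its subsheaf $B_{\Nis}\ZZ/2$. For the same reason, $\Map_*(K(G,n),K(\Gm,2))$ is the discrete group $\Hom(G,\Gm)=M$ if $n=2$, and is contractible if $n\geq3$. The third factor is computed in Proposition~\ref{prop:higher}. The last two factors are included by $E_\infty$-maps, so the decomposition is one of groups.
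\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:unique} and Corollary~\ref{cor:sharp}, with $M=\ZZ$ and $M=\ZZ/r$. For $G=\Gm$ and $n=2$, the term $\Pi_2$ is $K_1(A)\otimes W$. If $A$ is a ring of integers, then $K_1(A)=A^\times$. So uniqueness holds over $\ZZ$ and over imaginary quadratic rings of integers, and fails over all the others.

The uniqueness theorem can be stated without reference to $\kappa$.

\begin{corollary}\label{cor:axioms}
Let $F$ be a presheaf of $K$-modules on the $(2,1)$-category of pairs $(U,\alpha)$, where $U$ is an affine scheme and $\alpha$ is a $\Gm$-gerbe on $U$. Suppose that
\begin{enumerate}
\item there is a $K$-linear equivalence $F(U,0)\simeq K(U)$, natural in $U$;
\item $F$ satisfies descent for Nisnevich covers and for Severi-Brauer schemes.
\end{enumerate}
Then there is a unique integer $m$ for which there is a natural $K$-linear equivalence $F(U,\alpha)\simeq K(U,m\alpha)$.
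\end{corollary}

\begin{proof}
The pairs with trivializable gerbe are the affine schemes over the presheaf $B\Pic$. By (1), the restriction of $F$ to these pairs is classified by a pointed map $B\Pic\to BGL_1K$. Since $B\Pic$ is objectwise connected and $BGL_1K$ is a union of components of $\Tw$, we have
\[
\Map_*(B\Pic,BGL_1K)\simeq\Map_*(B\Pic,\Tw)\simeq\Map_*(K(\Gm,2),\Tw).
\]
By Theorem~\ref{thm:B}, the restriction of $F$ agrees with that of $K(-,m\alpha)$ for a unique $m$. Every gerbe is locally trivial for the covers in (2), so both presheaves are determined by their restrictions.
\end{proof}

The proof also shows that every $A_\infty$-action of line bundles on algebraic $K$-theory, that is, every $A_\infty$-map $\Pic\to GL_1K$ over $\ZZ$, is homotopic to $L\mapsto[L^{\otimes m}]$. The integer $m$ can be read off from the action of $\cO(1)$ on $K_0(\PP^1)$.

\section{Appendix: an algebraic model of topological twists}

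Let $X$ be a finite simplicial complex, and let $C(X)$ be its ring of continuous complex-valued functions. We show that the algebraic twists on $\Spec C(X)$ are the topological twists on $X$.

Every prime ideal of $C(X)$ lies in a unique maximal ideal, and this defines a continuous map $r:\Spec C(X)\to X$. Put $\cK=r_*K$. Its stalk at $x$ is $K(C_x)$, where $C_x$ is the ring of germs at $x$. This is a henselian local ring with residue field $\CC$.

By the theorem of Corti\~nas and Thom \cite[Corollary 6.9]{ct}, the negative $K$-groups of $C(Z)$ vanish for compact contractible $Z$. So the stalks of $\cK$ are connective, and $\cK$ is the sheafification of $O\mapsto\tau_{\geq0}K(C(O))$. Sending a projective module to its vector bundle therefore defines a map of sheaves of $E_\infty$-rings $c:\cK\to ku_X$, where $ku_X$ is the constant sheaf.

By Theorem~\ref{thm:A}, every twist is \'etale locally trivial. Since $C_x$ is strictly henselian, the sheaf $r_*\Tw$ is locally connected. Hence
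\[
\pi_0\Tw(\Spec C(X))\cong\Hh^1(X,GL_1\cK).
\]

\begin{proposition}
The map $c$ induces an isomorphism
\[
\pi_0\Tw(\Spec C(X))\cong\pi_0\Map(X,BGL_1KU).
\]
\end{proposition}

\begin{proof}
Let $\cF$ be the fiber of $c$. We claim that $\pi_j\Gamma(X,\cF)=0$ for $j\leq0$. For $j=0$ this holds because $K_1(C(X))\to ku^{-1}(X)$ is surjective and $K_0(C(X))\to ku^0(X)$ is bijective. For $j<0$ it holds for a simplex, by the vanishing quoted above. It follows in general by induction on the number of simplices, using Bass's Mayer-Vietoris sequence for the Milnor square of a union of two subcomplexes.

On stalks, $c$ is an isomorphism on $\pi_0$. It is an equivalence with finite coefficients by the theorems of Gabber \cite{gabber} and Suslin \cite{suslin}. So $\cF$ is rational. The fiber $\cF'$ of the map of sheaves of spectra $gl_1\cK\to gl_1ku_X$ has the same homotopy sheaves, and is also rational. Both fibers can thus be computed after taking connected covers and rationalizing.

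For connective $E_\infty$-algebras $E$ over $\QQ$, the logarithm $\widehat{\mathbb G}_m\cong\widehat{\mathbb G}_a$ gives a natural equivalence $\tau_{\geq1}gl_1E\simeq\tau_{\geq1}E$. Hence $\cF'\simeq\cF$, and so $\pi_{-1}$ and $\pi_{-2}$ of $\Gamma(X,\cF')$ vanish. The long exact sequence gives $\Hh^1(X,GL_1\cK)\cong\Hh^1(X,GL_1ku)$, and $GL_1ku\simeq GL_1KU$.
\end{proof}

Thus every higher twist of complex $K$-theory on a finite complex comes from a twist of algebraic $K$-theory on a singular scheme. By contrast, Theorem~\ref{thm:A} shows that a twist on $\Spec C(X)$ which is pulled back from a regular noetherian scheme is a Brauer class. Its topological twist is then a torsion class in $\Hh^3(X,\ZZ)$, as in the original definition of Donovan and Karoubi.

\end{document}
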